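\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\D}{{\rm d}}
\newcommand{\II}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{{\rm O}}

\begin{document}

\title{Scaling of the linear response of curved domain walls in two-dimensional phase ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field-cooled susceptibility of a coarsening two-dimensional ferromagnet is generally held to relax as $t^{-A}$, with $A=1/4$ fixed by the width of the rough domain walls. The ageing exponent $a$ of the autoresponse $R(t,s)$ has been put at either $1/4$ or $1/2$. We calculate the autoresponse of a monotone domain wall in the zero-temperature Glauber-Ising model, with a rigorous error bound. The drift of a curved wall cuts the response off at $t-s\sim t^{2/3}$. For walls curved on the scale $L=t^{1/2}$ we prove that $A=1/3$ and $a=1/2$, and we obtain the amplitude and the crossover function in closed form. The cut-off is also proved for a smooth piece of wall inside an arbitrary domain pattern. For a quench from a disordered state to $0<T<T_c$, the same exponents follow if the gaussian height model and dynamical scaling are assumed.
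\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet cooled suddenly from a disordered state to a temperature $T<T_c$ is one of the simplest systems which age. If the order parameter is not conserved, the domain walls move with a velocity proportional to their curvature, and the domains grow as $L(t)\sim t^{1/z}$ with $z=2$ \cite{Bra94}. The memory of such a system is probed by the autoresponse function, whose expected form at large times and fixed $t/s>1$ is
\begin{equation}\label{scal}
R(t,s)=\left.\frac{\delta\langle\sigma_i(t)\rangle}{\delta h_i(s)}\right|_{h=0}\simeq s^{-1-a}f_R(t/s),
\qquad f_R(x)\sim x^{-\lambda_R/z}\quad(x\to\infty).
\end{equation}
We write $\tau=t-s$ throughout. A weak random field \cite{Bar98} gives access to the zero-field-cooled and field-cooled susceptibilities
\begin{equation}
\chi_{\rm ZFC}(t,s)=\int_s^t\D u\,R(t,u),\qquad \chi_{\rm FC}(t)=\chi_{\rm ZFC}(t,0).
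\end{equation}

Henkel, Paessens and Pleimling (HPP) \cite{HPP} stressed that these integrals include small time differences, where (\ref{scal}) fails, and therefore need an exponent of their own. They argued heuristically that each wall contributes in proportion to its width $w(t)\sim t^{\kappa}$, so that
\begin{equation}\label{hpp}
\chi_{\rm FC}(t)-\chi_0\sim \frac{w(t)}{L(t)}\sim t^{-A},\qquad A=\frac1z-\kappa .
\end{equation}
Here $T\chi_0=1-m^2$ and $m$ is the equilibrium magnetization. In two dimensions $\kappa=1/4$ \cite{Abr89}, hence $A=1/4$. For the ageing exponent HPP retained $a=1/z$, as does recent work \cite{Hen25}.

Corberi, Lippiello and Zannetti (CLZ) hold instead that $a=A=1/4$ \cite{Cor01,Cor03,Cor07}. With Castellano, they related this value to roughening independently of HPP \cite{Cor04}. Their simulations give $0.27$ to $0.28$ \cite{Cor04,Lip06}. A third answer, $\chi_{\rm FC}-\chi_0\sim t^{-1/2}\ln t$, comes from the Ohta-Jasnow-Kawasaki (OJK) approximation \cite{Ber99}. The response is known exactly in the Ising chain \cite{God00,Lip00}, where the walls are points. We know of no derivation of either exponent from the spin dynamics in two dimensions. Table~\ref{tab} collects the predictions.

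\begin{table}[b]
\caption{Exponents of the response in two dimensions.\label{tab}}
\begin{tabular}{|l|c|c|}\hline
 & $A$ & $a$\\ \hline
OJK approximation \cite{Ber99,Hen05} & $1/2$, with a logarithm & $1/2$\\
CLZ \cite{Cor03,Cor04,Cor07} & $1/4$ & $1/4$\\
HPP \cite{HPP} & $1/4$ & $1/2$\\
this work & $1/3$ & $1/2$\\ \hline
\end{tabular}
\end{table}

We shall show that (\ref{hpp}) fails because the walls drift. A spin remembers a field only while the wall stays close to it. In a time $\tau$ the wall wanders by $\tau^{1/4}$ and drifts by $\tau/L$. The drift wins beyond $\tau\sim L^{4/3}$, when the wall has moved by $L^{1/3}$. This length should replace $w\sim L^{1/2}$ in (\ref{hpp}), which suggests $A=1/3$.

Parts of this picture have precedents. CLZ discussed a competition between curvature-driven and field-driven motion \cite{Cor01}. The length $L^{1/3}$ governs the static local roughness of curved interfaces \cite{Ale01,Fer05}. A crossover at $\tau\sim s^\zeta$ with $\zeta<1$ is known in the spherical model \cite{Zip00}.

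Our results are the following.
\begin{enumerate}
\item For any monotone wall in the $T=0$ Glauber-Ising model, $R$ is given by the gaussian formula (\ref{llt}), with an explicit error bound (section~\ref{s2}).
\item For walls curved on the scale $L=t^{1/2}$, this gives
\begin{equation}\label{main}
R(t,s)\simeq t^{-1}\Phi\big(\tau/t^{2/3}\big),\qquad \chi_{\rm FC}(t)\sim t^{-1/3},
\end{equation}
with explicit $\Phi$ and amplitude, although $w(t)\sim t^{1/4}$. At fixed $t/s$, the points where the wall crosses its earlier position give $R\sim t^{-3/2}$, that is $a=1/2$ (section~\ref{s3}).
\item The susceptibility of a curved piece of wall saturates at a value proportional to $L^{1/3}$ per unit length, whatever the domain pattern around it (section~\ref{s3}).
\item For a disordered initial state and $0<T<T_c$, one again finds $A=1/3$ and $a=1/2$ (section~\ref{s4}).
\end{enumerate}
Items 1 to 3 are proved from the microscopic dynamics. Item 4 is conditional on three hypotheses stated in section~\ref{s4}. The appendix contains the proof of (\ref{llt}).

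\section{Response of a single domain wall at zero temperature}\label{s2}

We consider the nearest-neighbour Ising model on $\mathbb Z^2$ with heat-bath dynamics, each site being updated at rate one. As in the chain \cite{God00,Lip00}, we let $T\to0$ at fixed $h_i/T$. In sections~\ref{s2} and \ref{s3}, responses are measured in units of $1/T$, and $\chi_0=0$. An updated spin follows the majority of its neighbours. In case of a tie it becomes $\pm1$ with probability $\frac12[1\pm\tanh(h_i/T)]$.

The letters $c$ and $C$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants. A quantity is {\em negligible} if it is smaller than every inverse power of $t$.

{\bf 1.} We label the site $(i_1,i_2)$ by its column $x=i_1+i_2$ and its height $n=i_2$. A {\em staircase} is a configuration in which $\sigma_{x,n}=+1$ exactly when $n\le N_x$, with steps
\begin{equation}
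\eta_{x+1/2}=N_{x+1}-N_x\in\{0,1\}.
\end{equation}
The wall is then a path going up and to the right, with the plus phase below it. The neighbours of $(x,n)$ are $(x\pm1,n)$ and $(x\pm1,n\pm1)$, with equal signs. Hence column $x$ contains a tie only if it has a {\em corner}, $\eta_{x-1/2}\ne\eta_{x+1/2}$, and the tie is at $n=N_{x-1}+1$. All other spins agree with their majority.

At $h=0$ the steps therefore perform a symmetric exclusion process, as is well known \cite{Spo93,Lac14}. We use its stirring construction. Each column has a Poisson clock of rate one, and at each ring a fair coin decides whether the two adjacent steps are exchanged. The steps are labelled and keep their values. Each label performs a random walk with propagator $p_u(j)=e^{-u}I_j(u)$, where $I_j$ is a modified Bessel function. With $\nabla$ the lattice derivative,
\begin{equation}\label{kernel}
\sup_j|\nabla^np_u(j)|\le C(1+u)^{-(n+1)/2},\qquad \sum_j|\nabla^np_u(j)|\le C(1+u)^{-n/2}.
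\end{equation}

The initial staircase is fixed but arbitrary. The mean height $\bar N_x=\langle N_x\rangle$ solves $\partial_t\bar N=\frac12\Delta\bar N$, where $\Delta$ is the lattice laplacian. We write $\bar\eta=\langle\eta\rangle$ and
\begin{equation}
q_x=\bar\eta_{x+1/2}(1-\bar\eta_{x+1/2}),\qquad v_x=\partial_t\bar N_x,\qquad b_x=\PP(\text{corner in column }x).
\end{equation}
The displacement of the wall, its mean and its variance are
\begin{equation}
D=N_x(t)-N_x(s),\qquad \mu=\langle D\rangle,\qquad V=\langle(D-\mu)^2\rangle .
\end{equation}
Finally, $R_x(t,s)$ is the sum of the autoresponses of all the spins in column $x$.

{\bf 2.} We first express $R_x$ as a probability. Suppose there is a corner in column $x$ at time $s$, and put $n=N_{x-1}(s)$. Let $X_u$ and $Y_u$ be the paths of the labels which are at $x-\frac12$ and $x+\frac12$ at time $s$. Consider two copies $N^\pm$ of the system with the same stirring, in which these labels carry the values $(1,0)$ and $(0,1)$ respectively. They correspond to the two values of the tied spin, and one of them is the actual system. If $J$ is the net leftward flux through $x$ of all other steps of value one during $(s,t]$, then
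\begin{equation}\label{copies}
N_x^+(t)=n+J+\one_{X_t<x},\qquad N_x^-(t)=n+J+\one_{Y_t<x}.
\end{equation}

Say that the two labels {\em collide} if the clock between them rings while they are neighbours. Reversing the coin at the first collision exchanges $X_t$ and $Y_t$ and leaves $J$ unchanged. Histories with a collision therefore cancel in any difference between the copies. Without a collision the order $X<Y$ persists, and the copies differ in column $x$ only if $X_t<x<Y_t$. In that case $J=D$.

Let $\cal E$ be the event that there is a corner at time $s$, no collision in $(s,t]$, and $X_t<x<Y_t$. We have shown that, for any function $\psi$ with bounded increments,
\begin{equation}\label{ident}
\Big\langle\one_{\rm corner}\big[\psi(N_x^+(t)-n)-\psi(N_x^-(t)-n)\big]\Big\rangle
=\Big\langle\one_{\cal E}\big[\psi(D+1)-\psi(D)\big]\Big\rangle .
\end{equation}
A small field acting on the tied spin for a time $\D s$ transfers the probability $(h/2T)\,\D s$ from $N^-$ to $N^+$. That spin equals $2\cdot\one_{N_x-n\ge1}-1$. So the left side of (\ref{ident}) is $R_x$ when $\psi(j)=\one_{j\ge1}$. When $\psi(j)=j$, it is $b_x(s)[\PP(X_t<x)-\PP(Y_t<x)]=b_x(s)p_\tau(0)$. We obtain the exact relations
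\begin{equation}\label{exact}
R_x(t,s)=\PP({\cal E},\,D=0),\qquad \PP({\cal E})=b_x(s)\,p_\tau(0).
\end{equation}

{\bf 3.} Next we estimate $b_x$ and $V$ by standard methods \cite{Lig09,Jar06}. The covariance of two distinct steps vanishes initially. It evolves with the generator of two stirring labels, together with a source $-\frac12(\nabla\bar\eta)^2$ on neighbouring pairs. By (\ref{kernel}), the source at time $u'$ is $\OO((1+u')^{-1})$. The distance between two labels is a reflected random walk, so they are neighbours after a time $u-u'$ with probability $\OO((1+u-u')^{-1/2})$. Integration over $u'$ bounds the covariance by $Cu^{-1/2}\ln u$ for large $u$, and thus
\begin{equation}\label{corner}
b_j(u)=2q_j(u)+\OO(u^{-1/2}\ln u).
\end{equation}
For $t/2\le u\le t$, eq.~(\ref{kernel}) also gives
\begin{equation}\label{slow}
|q_j(u)-q_x(t)|\le C\big[\,|j-x|\,t^{-1/2}+(t-u)/t\,\big].
\end{equation}

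An exchange at column $j$ changes $N_j$ by $\Delta N_j\in\{0,\pm1\}$. If ${\cal P}_j$ is the Poisson process of rate $\frac12$ which counts these exchanges, Duhamel's formula reads
\begin{equation}\label{duhamel}
D-\mu=\sum_j\int_0^tg_j(u)\,\Delta N_j(u^-)\,\big[\D{\cal P}_j(u)-\tfrac12\D u\big],\qquad
g_j(u)=p_{t-u}(x-j)-\one_{u\le s}\,p_{s-u}(x-j).
\end{equation}
The integral is a martingale in its upper limit. Its predictable quadratic variation is
\begin{equation}\label{Q}
Q=\frac12\sum_j\int_0^t\D u\,g_j(u)^2\big(\Delta N_j(u)\big)^2,\qquad
V=\langle Q\rangle=\frac12\sum_j\int_0^t\D u\,g_j(u)^2\,b_j(u).
\end{equation}
We denote by $Q'$ the part of $Q$ which comes from $u>s$.

Let $\gamma(u)=\sup_j|g_j(u)|\le1$. By (\ref{kernel}), $\gamma\le C(1+t-u)^{-1/2}$ for $u>s$, and $\gamma\le C\min[(1+s-u)^{-1/2},\tau(1+s-u)^{-3/2}]$ for $u\le s$. Hence for $\tau\ge2$
\begin{equation}\label{gam}
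\sum_j|g_j|\le2,\qquad \int_0^t\gamma\,\D u\le C\tau^{1/2},\qquad
\int_0^t\gamma^{3/2}\D u\le C\tau^{1/4},\qquad \int_0^t\gamma^2\,\D u\le C\ln\tau .
\end{equation}
In particular $Q\le C\sqrt\tau$ in every history.

Now assume $q_x(t)\ge q_0>0$. By (\ref{corner}) and (\ref{slow}), $b_j(u)\ge q_0$ when $t$ is large and both $t-u$ and $(j-x)^2$ are below a small multiple of $\tau$. Restricting (\ref{Q}) to this region gives a matching lower bound, so that
\begin{equation}\label{Vorder}
V\asymp\langle Q'\rangle\asymp\sqrt\tau .
\end{equation}

For $1\ll\tau\ll t$ one can say more. The part of (\ref{Q}) with $t-u>\Lambda\tau$ or $|j-x|>\Lambda\sqrt\tau$ is at most $C\sqrt{\tau/\Lambda}$ for large $\Lambda$. In the remaining part $b_j(u)=2q_x(t)+{\rm o}(1)$. With $W(u)=\int_0^u\D u'\,p_{u'}(0)\simeq\sqrt{2u/\pi}$, the semigroup property gives
\[
\sum_j\int_0^t\D u\,g_j^2=W(\tau)+\tfrac12W(2t)+\tfrac12W(2s)-W(t+s)=W(\tau)+\OO(\tau^2t^{-3/2}).
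\]
Therefore
\begin{equation}\label{Vasy}
V\simeq q_x(t)\sqrt{2\tau/\pi}\qquad(1\ll\tau\ll t).
\end{equation}

{\bf 4.} The main step is to show that $D$ obeys a local limit theorem even when conditioned on the rare event $\cal E$, with unchanged mean and variance. The precise statement, proved in the appendix, is as follows.

{\em Fix $q_0>0$ and $\eps>0$. Uniformly over all initial staircases, all $x$ with $q_x(t)\ge q_0$ and all $t^\eps\le\tau\le t$, one has as $t\to\infty$}
\begin{equation}\label{llt}
R_x(t,s)=\frac{b_x(s)\,p_\tau(0)}{\sqrt{2\pi V}}\exp\Big(-\frac{\mu^2}{2V}\Big)+\OO(\tau^{-1+\eps}).
\end{equation}
{\em Moreover, $R_x$ is negligible if $|\mu|\ge\tau^{1/4+\eps}$.}

By (\ref{Vorder}), the gaussian term is at most
\begin{equation}\label{dom}
C\tau^{-3/4}\exp\big(-c\mu^2/\sqrt\tau\big).
\end{equation}
Since $R_x\le1$, the error term and the range $\tau<t^\eps$ together add only $\OO(t^\eps)$ to the susceptibility of a column.

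For a straight wall such as $N_x(0)=\lfloor x/2\rfloor$ one has $\mu=\OO(1)$, and (\ref{llt}) integrates to a quantity of order $t^{1/4}$. In this case the estimate (\ref{hpp}) is correct. For a moving wall, insert $\mu\simeq v\tau$, $b_x\simeq2q$, $p_\tau(0)\simeq(2\pi\tau)^{-1/2}$ and (\ref{Vasy}). The gaussian term becomes
\begin{equation}\label{cut}
\frac{\sqrt q}{(2\pi^3)^{1/4}}\,\tau^{-3/4}\,e^{-(\tau/\tau_*)^{3/2}},\qquad
\tau_*=2\pi^{-1/3}q^{2/3}|v|^{-4/3}.
\end{equation}
Its integral over all $\tau>0$ converges and equals
\begin{equation}\label{sat}
c_0\,q^{2/3}|v|^{-1/3},\qquad c_0=4\,\Gamma(7/6)\,\pi^{-5/6}\approx1.43 .
\end{equation}
The next section justifies these replacements under the time integral.

\section{Scaling of $\chi_{\rm FC}$ and $R$ for curved domain walls}\label{s3}

During phase ordering, a region of area $L^2$ contains a length of wall of order $L$, curved on the scale $L=t^{1/2}$. We therefore put $L=t^{1/2}$ and start from a staircase with
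\begin{equation}\label{init}
N_x(0)=L\,F(x/L)+\OO(\sqrt L),\qquad 0\le F'\le1,
\end{equation}
uniformly in $x$. The error term leaves room for roughness of thermal size.

Let $f(\xi,\theta)$ solve $\partial_\theta f=\frac12f''$ with $f(\xi,0)=F(\xi)$, where primes denote $\partial_\xi$. We define
\begin{equation}
q(\xi,\theta)=f'(1-f'),\qquad q(\xi)=q(\xi,1),\qquad \nu(\xi)=\tfrac12f''(\xi,1),\qquad G(\xi,\theta)=f(\xi,1)-f(\xi,\theta).
\end{equation}
We observe the wall over a compact interval $\cal I$ and normalize by the area of a domain,
\begin{equation}
R(t,s)=L^{-2}\sum_{x/L\in{\cal I}}R_x(t,s).
\end{equation}
We assume that $F$ is not affine, and that it is either convex or smooth in a neighbourhood of $\cal I$. We also assume that the zeros of $\nu$ in $\cal I$, if any, are simple and interior. These zeros are the inflection points of the wall.

{\em Under these assumptions, for each $y>0$,}
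\begin{equation}\label{Phi}
\lim_{t\to\infty}t\,R\big(t,t-yt^{2/3}\big)=\Phi(y)
=\frac{y^{-3/4}}{(2\pi^3)^{1/4}}\int_{\cal I}\D\xi\,\sqrt{q(\xi)}\,
\exp\Big[-\sqrt{\frac\pi8}\,\frac{\nu(\xi)^2}{q(\xi)}\,y^{3/2}\Big],
\end{equation}
{\em and}
\begin{equation}\label{third}
\lim_{t\to\infty}t^{1/3}\chi_{\rm FC}(t)=\int_0^\infty\D y\,\Phi(y)
=c_0\int_{\cal I}\D\xi\,q(\xi)^{2/3}\,|\nu(\xi)|^{-1/3}.
\end{equation}
{\em If $0<\theta<1$ and the zeros $\xi_0$ of $G(\cdot,\theta)$ in $\cal I$ are simple and interior, then also}
\begin{equation}\label{half}
\lim_{t\to\infty}t^{3/2}R(t,\theta t)=\sqrt{\frac2{\pi(1-\theta)}}\;\sum_{\xi_0}\frac{q(\xi_0,\theta)}{|G'(\xi_0,\theta)|}.
\end{equation}

{\bf 1.} We begin with (\ref{Phi}). The convergence of the lattice heat kernel and its derivatives to their continuum forms gives
\begin{equation}\label{hydro}
\bar N_x(\theta t)=Lf(x/L,\theta)+\OO(\sqrt L),\qquad
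L^{n-1}\nabla^n\bar N_x(\theta t)=\partial_\xi^nf(x/L,\theta)+{\rm o}(1).
\end{equation}
The first relation is uniform for $0\le\theta\le1$, and the second for $\theta$ bounded away from zero. Since $F$ is not affine, $q(\xi)$ has a positive minimum on $\cal I$, so (\ref{llt}) applies.

For $\tau=yt^{2/3}$ we have $\mu=(\tau/L)[\nu(x/L)+{\rm o}(1)]$, and $\mu^2/V$ stays bounded. Thus (\ref{cut}) holds with $v=\nu/L$, uniformly on $\cal I$. The sum over columns is a Riemann sum, which gives (\ref{Phi}).

For small $y$ one has $\Phi\sim y^{-3/4}$. For large $y$ the inflection points dominate, if there are any, and
\begin{equation}\label{tail}
\Phi(y)\simeq\sqrt{2/\pi}\;y^{-3/2}\sum_{\nu(\xi_0)=0}\frac{q(\xi_0)}{|\nu'(\xi_0)|}.
\end{equation}

{\bf 2.} We turn to (\ref{third}). The error term in (\ref{llt}) and the range $\tau<t^\eps$ contribute $\OO(t^{-1/2+\eps})$ to $\chi_{\rm FC}$, so only the gaussian term matters. We split its integral at $\tau=\delta t$, with $\delta$ small and fixed.

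For $\tau\le\delta t$, eq.~(\ref{hydro}) shows that $L\mu/\tau$ is uniformly close to $\nu$, and that $L^2\nabla\mu/\tau$ is uniformly close to $\nu'$. Hence $|\mu|\ge c\tau/L$ away from the zeros of $\nu$. Near each of these simple zeros, $|\mu|\ge c\tau|x-x_0|/L^2$ for some $x_0$. Summing (\ref{dom}) over the columns bounds the gaussian part of $R$ by
\begin{equation}\label{envelope}
C\min\big(t^{-1/2}\tau^{-3/4},\,\tau^{-3/2}\big)=C\,t^{-1}\min\big(y^{-3/4},\,y^{-3/2}\big).
\end{equation}
This is integrable in $y$. By dominated convergence and (\ref{sat}), the range $\tau\le\delta t$ produces the right side of (\ref{third}).

For $\tau>\delta t$ we have $\mu=LG+\OO(\sqrt L)$. By (\ref{dom}), this range contributes at most
\begin{equation}\label{late}
C\,t^{-1/4}\int_{\cal I}\D\xi\int_0^{1-\delta}\D\theta\,e^{-cLG(\xi,\theta)^2}.
\end{equation}
If $F$ is convex, $G$ has a positive minimum on this rectangle and (\ref{late}) is negligible. If $F$ is smooth, it suffices to show that the set $\{|G|\le\lambda\}$ has area ${\rm o}(\lambda^{1/3})$ as $\lambda\to0$. The double integral is then ${\rm o}(L^{-1/6})$, and (\ref{late}) is ${\rm o}(t^{-1/3})$.

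We use van der Corput's sublevel estimate: if a function has $n$-th derivative at least $c$ in modulus on an interval, then it lies in $[-\lambda,\lambda]$ on a set of length at most $C\lambda^{1/n}$. Let $\cal Z$ be the compact subset of the rectangle on which all first and second derivatives of $G$ vanish. From
\[
\tfrac12G''-\partial_\theta G=\nu(\xi),\qquad \partial_\theta G'=-\tfrac12f'''(\xi,\theta),
\]
we see that on $\cal Z$ one has $\nu(\xi)=0$, $f'''(\xi,\theta)=0$ and $G'''=2\nu'(\xi)\ne0$. At each of the finitely many zeros of $\nu$, the function $f'''$ is analytic in $\theta>0$ and non-zero at $\theta=1$. Hence $\cal Z$ is countable.

For any $\delta'>0$ we can therefore cover $\cal Z$ by finitely many open rectangles, of total extent $\delta'$ in $\theta$, on which $|G'''|$ is bounded below independently of $\delta'$. They contribute an area of at most $C\delta'\lambda^{1/3}$. Near any other point, some directional derivative of order one or two is non-zero. By compactness these points contribute $\OO(\lambda^{1/2})$. As $\delta'$ is arbitrary, (\ref{third}) follows.

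{\bf 3.} To obtain (\ref{half}), note that $R_x(t,\theta t)$ is negligible except in $\OO(t^{1/4+\eps})$ columns around each $L\xi_0$. The error terms of these columns add $\OO(t^{-7/4+2\eps})$ to $R$. Across them, $V$ is constant to leading order by (\ref{kernel}), (\ref{corner}) and (\ref{Q}), and $\mu$ changes by $G'(\xi_0,\theta)+{\rm o}(1)$ per column. The gaussian density in (\ref{llt}) therefore sums to $1/|G'(\xi_0,\theta)|$ in the limit. Multiplying by $L^{-2}b_x(s)p_\tau(0)$ gives (\ref{half}).

{\bf 4.} Two examples show what these results mean. The first is a quadrant of one phase inside the other, $N_x(0)=\max(x,0)$. This initial state contains no length scale, and $L(t)$ is generated by the dynamics. Here $f'(\xi,1)$ is the standard normal distribution function and $\nu=e^{-\xi^2/2}/\sqrt{8\pi}$. Eq.~(\ref{Vorder}) with $s=0$ shows that the wall has width $w(t)\asymp t^{1/4}$. Nevertheless $\chi_{\rm FC}\asymp t^{-1/3}$ on every interval $\cal I$, in contradiction with (\ref{hpp}).

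The second is the undulating wall $F=\frac12(\xi+\sin\xi)$, observed over the period ${\cal I}=[-\pi/2,3\pi/2]$. Again $A=1/3$, and (\ref{half}) becomes
\begin{equation}
t^{3/2}R(t,\theta t)\to\sqrt{\frac2{\pi(1-\theta)}}\;\frac{1-e^{-\theta}}{e^{-\theta/2}-e^{-1/2}} .
\end{equation}
This is of the form (\ref{scal}) with $a=1/2$. The scaling function diverges as $(1-\theta)^{-3/2}$, which is not integrable and matches (\ref{tail}). Cutting the divergence off at $\tau\sim t^{2/3}$ turns $t^{-1/2}$ into $t^{-1/3}$, which is why $A$ differs from $a$.

{\bf 5.} Domains in a coarsening system are not staircases. We now show that the saturation (\ref{sat}) is a local property. In this paragraph $L$ is an independent large parameter.

{\em Let the configuration at time $s$ be arbitrary, except that within a distance $rL$ of the origin it agrees with a staircase of the form (\ref{init}). Let $F$ be smooth, with $F(0)=0$, $0<F'(0)<1$ and $F''(0)\ne0$. Let $t-s=L^\omega$ with $3/2<\omega<2$. Then for any small enough $r'>0$, the susceptibilities of the spins $(0,n)$ satisfy}
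\begin{equation}\label{local}
\sum_{|n|\le r'L}\chi_{\rm ZFC}^{(0,n)}(t,s)\simeq c_0\,\big[F'(0)(1-F'(0))\big]^{2/3}\,\Big|\frac{2L}{F''(0)}\Big|^{1/3}\qquad(L\to\infty).
\end{equation}
The right side does not depend on $\omega$, whereas roughening alone would give a growth as $(t-s)^{1/4}$. By symmetry, the statement covers every orientation of the wall except along the lattice axes.

By the Markov property we may set $s=0$. Reduce $r$ if necessary, and continue the piece of wall to an infinite staircase $S$ of the form (\ref{init}), with all derivatives of $F$ bounded. For $S$, eq.~(\ref{kernel}) gives
\[
v_0(u)=\frac{F''(0)}{2L}+\OO\Big(\frac{\sqrt u}{L^2}+\frac{\sqrt L}{u}\Big),\qquad
\bar N_0(u)=\frac{uF''(0)}{2L}+\OO\Big(\frac{u^{3/2}}{L^2}+\sqrt L\Big).
\]
Use the first relation for $\tau\le t/2$ and the second for $\tau>t/2$. Since $3/2<\omega<2$, they show that $\mu\simeq\tau F''(0)/2L$ uniformly. As $\tau_*\asymp L^{4/3}\ll t$, eqs.~(\ref{llt}) and (\ref{dom}) and dominated convergence yield (\ref{sat}). The wall reaches the sites with $|n|>r'L$ with negligible probability. This proves (\ref{local}) for $S$.

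We now compare $S$ with the given configuration. Run all systems with the same update times and the same tie-breaking coins $\pm1$ at each site. This preserves the ordering of configurations. Keep a piece $|x|\le r_1L$ of the wall, with $r'\ll r_1\ll r$. Define a staircase $S_-\le S$ by continuing this piece straight down and straight to the right. Define $S_+\ge S$ by continuing it straight to the left and straight up.

Intersect the plus phase of $S_-$ with the centred square of side $rL$. This gives a plus droplet in a sea of minus spins, which lies below the given configuration. In the same way, the minus phase of $S_+$ gives a minus droplet which lies above it. The boundary of each droplet consists of the piece of wall and three right angles, separated by four flat sides of length proportional to $L$.

Spins along a flat side cannot flip. So the four parts evolve as separate staircases until their moving regions meet, a device also used in \cite{Fon02,Lac14}. The probability that they meet before time $t$ is negligible, because labels travel distances of order $L^{\omega/2}$ with $\omega<2$. Up to this event, near the origin both $S$ and the given system stay between $S_-$ and $S_+$.

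The mean height difference of $S_+$ and $S_-$ solves the lattice heat equation. Initially it vanishes for $|x|\le r_1L$ and grows at most linearly outside, so it is negligible at $x=0$. Hence the spins in (\ref{local}) agree with those of $S$ at time $t$, up to a negligible probability.

Finally, the field only biases the coins. Differentiating their law, as in \cite{Cha03,Ric03}, gives $\chi^{(i)}_{\rm ZFC}=\langle\sigma_i(t)\,\Xi_i\rangle$, where $\Xi_i$ is the sum of all the coins drawn at site $i$. Since $\langle\Xi_i^2\rangle=t$, the Cauchy-Schwarz inequality shows that the two susceptibilities differ negligibly. This proves (\ref{local}).

\section{Scaling of the response after a quench from a disordered state}\label{s4}

We have no microscopic proof for a disordered initial state or for $T>0$. In this section we work with the gaussian height model \cite{Abr89}, on which (\ref{hpp}) was also based, and we restore the factors of $T$.

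{\bf 1.} Consider a wall with stiffness $\Sigma$, mobility $\Omega$ and height $N(x,t)$ above a tangent line. Its magnetization profile $\phi(n-N)$ has slope $-2m\,\delta_\ell(n-N)$, where $\delta_\ell$ is a normalized gaussian whose standard deviation $\ell$ is the intrinsic thickness. The equation of motion is
\begin{equation}\label{EW}
\partial_tN=\Omega\Big[\Sigma\,\partial_x^2N+2m\int\D n\,\delta_\ell(n-N)\,h(x,n,t)\Big]+\text{white noise of strength }2\Omega T .
\end{equation}
A unit field pulse at $(x,n,s)$ displaces the wall at $(x,t)$ by $2m\Omega\,\delta_\ell(n-N(x,s))/\sqrt{4\pi\Omega\Sigma\tau}$. The magnetization at $(x,n,t)$ changes by $2m\,\delta_\ell(n-N(x,t))$ times this displacement. We integrate over $n$ and average over the gaussian variable $D=N(x,t)-N(x,s)$. The response per unit length of wall is then exactly
\begin{equation}\label{Rwall}
R_{\rm wall}=\frac{4m^2\Omega}{\sqrt{4\pi\Omega\Sigma\tau}}\;
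\frac{\exp\big[-\mu^2/(2V+4\ell^2)\big]}{\sqrt{2\pi(V+2\ell^2)}} .
\end{equation}
This has the same structure as (\ref{llt}). Similar expressions occur in the perturbation theory of driven elastic lines in random media \cite{Cha00}.

If the mean wall has curvature $K$, then for $\tau\ll t$ the solution of (\ref{EW}) gives
\begin{equation}
\mu\simeq\Omega\Sigma K\tau,\qquad
V\simeq2\int\frac{\D k}{2\pi}\,\frac{T}{\Sigma k^2}\big(1-e^{-\Omega\Sigma k^2\tau}\big)=2T\sqrt{\frac{\Omega\tau}{\pi\Sigma}} .
\end{equation}
For $T>0$ and $K\to0$, the relevant values of $V$ are much larger than $\ell^2$. Taking $V$ as the integration variable, we find
\begin{equation}\label{chiwall}
T\int_0^\infty\D\tau\,R_{\rm wall}\simeq2m^2\int_0^\infty\frac{\D V}{\sqrt{2\pi V}}\exp\Big[-\frac{\pi^2K^2\Sigma^4V^3}{32\,T^4}\Big]
=c_0\,m^2\Big(\frac{2T^2}{\Sigma^2|K|}\Big)^{1/3}.
\end{equation}
The mobility has dropped out, and only the curvature and equilibrium quantities remain.

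This can be checked against the lattice. A staircase has length $\varrho=[\bar\eta^2+(1-\bar\eta)^2]^{1/2}$ per column and curvature $K=2v/\varrho^3$. Its free energy per column is a constant plus $T[\bar\eta\ln\bar\eta+(1-\bar\eta)\ln(1-\bar\eta)]$, so that $\Sigma=T\varrho^3/q$. With $m=1$, eq.~(\ref{chiwall}) multiplied by $\varrho$ reproduces (\ref{sat}), including the constant.

{\bf 2.} For a quench to $0<T<T_c$ we make three hypotheses.
\begin{enumerate}
\item[(a)] For $1\ll\tau\le\delta t$, the response in excess of the bulk one is the sum of (\ref{Rwall}) over all wall elements. The relative error is small when $\delta$ is small. Both $\Sigma$ and $\Omega$ may depend on the orientation $\alpha$.
\item[(b)] The coarse-grained walls obey dynamical scaling. Their length per unit area with given orientation and curvature is $\Pi(\alpha,K\sqrt t\,)\,\D\alpha\,\D K$. The function $\Pi$ is bounded, continuous and integrable, and $\Pi(\alpha,0)\not\equiv0$, so that there are inflection points.
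\item[(c)] Eq.~(\ref{scal}) holds with some exponent $a$ and with $\lambda_R/z>1/2$, and $R=\OO(t^{-\lambda_R/z})$ for microscopic $s$. The measured value is $\lambda_R/z\approx0.63$ \cite{HPP}.
\end{enumerate}
By (a) and (b), the excess response is $\int\D\alpha\,\D K\,\Pi\,R_{\rm wall}$. It is $t^{-1}$ times a function of $\tau/t^{2/3}$, and it obeys the bound (\ref{envelope}). As a function of $K$, the gaussian in (\ref{Rwall}) has width of order $\tau^{-3/4}$. For $\tau\gg t^{2/3}$ it therefore acts as a delta function, and
\begin{equation}\label{B}
R(t,s)\simeq\tau^{-3/2}\int\D\alpha\,\frac{2m^2\,\Pi(\alpha,0)}{\sqrt{\pi\Omega\Sigma^3}}\qquad(t^{2/3}\ll\tau\ll t).
\end{equation}
At $\tau=\delta t$ this is of order $t^{-3/2}$, so (c) requires $a=1/2$. The singularity $\tau^{-1-a}$ is the one predicted by local scale invariance \cite{Hen01}, although (\ref{B}) says nothing about the rest of $f_R$.

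By (c), the range $\tau>\delta t$ then contributes only $\OO(t^{-1/2})$ to $\chi_{\rm FC}$. The other range is given by (\ref{chiwall}), and we arrive at
\begin{equation}\label{quench}
T\big[\chi_{\rm FC}(t)-\chi_0\big]\simeq c_0\,m^2\,t^{-1/3}\int\D\alpha\int\D k\;\Pi(\alpha,k)\Big(\frac{2T^2}{\Sigma(\alpha)^2\,|k|}\Big)^{1/3}.
\end{equation}

{\bf 3.} The published numerical exponents, between $0.25$ and $0.28$ \cite{HPP,Cor04,Lip06}, lie below $1/3$. However, the two power laws are hard to tell apart, since their ratio $t^{1/12}$ doubles only when $t$ grows by a factor $4096$. Corrections also decay slowly. Keeping $\ell$ in (\ref{Rwall}) adds $-4m^2\ell/\sqrt\pi$ to (\ref{chiwall}). This is of relative order $t^{-1/6}$, and it lowers the effective exponent. We have carried out no simulations and have not established that such corrections account for the data.

The value $1/4$ does arise in a continuum model without noise. Setting $V=0$ in (\ref{Rwall}) makes the time integral proportional to $|K|^{-1/2}$, so that the same hypotheses give $A=1/4$, although these walls are not rough. The $T=0$ Glauber-Ising model behaves differently because its ties are broken at random.

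\section{Conclusions}

We have calculated the linear response of a domain wall which fluctuates and drifts at the same time. Our findings are these.
\begin{enumerate}
\item The relation $A=1/z-\kappa$ fails for curved walls in the two-dimensional Glauber-Ising model at $T=0$. A wall element contributes in proportion to the cube root of its radius of curvature. This gives $A=1/3$, with the exact amplitude (\ref{third}).
\item The susceptibility is dominated by time differences of order $t^{2/3}$, where the response is given by the crossover function (\ref{Phi}).
\item For $\tau\ll t^{2/3}$ one has $R\sim t^{-1/2}\tau^{-3/4}$. Extrapolated to $\tau\sim t$, this would give the value $a=1/4$ of CLZ. The extrapolation crosses the scale $t^{2/3}$, however, and the true ageing regime has $a=1/2$. This confirms the distinction between $A$ and $a$ drawn by HPP.
\item For a quench from a disordered state, the same conclusions follow from hypotheses (a) to (c). Proving these hypotheses from the spin dynamics remains open.
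\end{enumerate}
A numerical test need not rely on fitting an exponent. One can plot $t\,R(t,s)$ against $(t-s)/t^{2/3}$ and look for a collapse. For the quadrant and the undulating wall, eq.~(\ref{Phi}) predicts the whole curve with no free parameter.

\section*{Appendix: Proof of the gaussian formula}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We prove (\ref{llt}), using three known results.
\begin{enumerate}
\item[(i)] A symmetric exclusion process with a deterministic initial state is negatively associated at each time \cite[Theorem~5.2]{BBL}. Increasing functions of disjoint sets of its variables therefore obey Hoeffding's inequality \cite{Dub98}. If such functions $Y_j$ take values in $[0,2]$ and $a_j\ge0$, then $\|\sum_ja_j(Y_j-\langle Y_j\rangle)\|_p\le C\sqrt p\,(\sum_ja_j^2)^{1/2}$ for all $p\ge1$. Here $\|\cdot\|_p$ is the $L^p$ norm.
\item[(ii)] For the same process on a finite segment, the number of particles in a given set is distributed as a sum of independent Bernoulli variables \cite[Proposition~2.1 and Corollary~5.3]{Lig09}. Such a sum $S$ satisfies $|\langle e^{\II kS}\rangle|\le\exp[-(1-\cos k)\,{\rm Var}\,S]$. Letting the segment grow, we get the same inequality for $N_x(t)$, started from any fixed staircase.
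\item[(iii)] A martingale $M$ which starts from zero, has jumps of size at most one and has predictable quadratic variation at most $\beta$ obeys $\PP(|M|\ge\lambda)\le2\exp[-\lambda^2/(2\beta+2\lambda)]$ \cite{Fre75}.
\end{enumerate}
Since $R_x\le\PP(D=0)$ and $Q\le C\sqrt\tau$, result (iii) applied to (\ref{duhamel}) shows at once that $R_x$ is negligible for $|\mu|\ge\tau^{1/4+\eps}$.

For the main statement we may take $\eps$ small. By (\ref{exact}),
\begin{equation}\label{fourier}
R_x(t,s)=\int_{-\pi}^\pi\frac{\D k}{2\pi}\,\varphi(k),\qquad \varphi(k)=\big\langle\one_{\cal E}\,e^{\II kD}\big\rangle .
\end{equation}
We put $\delta=\eps/5$ and split the integral at $k_0=\tau^{-1/4+\delta}$.

{\bf 1.} {\em Concentration of $Q$.} Write $(\Delta N_j)^2=(\eta_{j-1/2}+\eta_{j+1/2})-2\eta_{j-1/2}\eta_{j+1/2}$, and separate even from odd $j$. At fixed $u$, this splits $\sum_jg_j^2(\Delta N_j)^2$ into four sums to which (i) applies, with $\sum_ja_j^2\le\sum_jg_j^4\le2\gamma^3$. Minkowski's inequality and (\ref{gam}) give
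\begin{equation}\label{conc}
\|Q-V\|_p\le C\sqrt p\,\tau^{1/4},\qquad\text{hence}\qquad \PP\big(|Q-V|\ge\lambda\tau^{1/4}\big)\le Ce^{-c\lambda^2}.
\end{equation}
The same bounds hold for $Q'$ about its mean. By Jensen's inequality they also hold for $U=\langle Q'\,|\,\eta(s)\rangle$, which is the variance of $N_x(t)$ given the configuration at time $s$. By (\ref{Vorder}), $U\ge c\sqrt\tau$ up to a negligible probability.

{\bf 2.} {\em The range $|k|>k_0$.} Take $\psi(j)=e^{\II kj}$ in (\ref{ident}). The right side is $(e^{\II k}-1)\varphi(k)$. On the left side, condition on the configuration at time $s$. One copy has variance $U$. By (\ref{copies}), the standard deviation of the other differs from $\sqrt U$ by at most one. Result (ii) therefore bounds the left side by $2e^{-ck^2\sqrt\tau}$ plus a negligible term. So $\varphi(k)$ is negligible for $k_0<|k|\le\pi$.

{\bf 3.} {\em The range $|k|\le k_0$.} Name each label by its position at time zero. Decompose $\cal E$ into disjoint events ${\cal E}_{ll'}$, according to the labels $l$ and $l'$ found at $x-\frac12$ and $x+\frac12$ at time $s$. The corner condition only selects the pairs with $\eta_l(0)\ne\eta_{l'}(0)$. Pairs with a label further than $t$ from $x$ have negligible total probability. There are $\OO(t^2)$ other pairs.

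Fix one of them. Call a column {\em near} at time $u$ if it is adjacent to one of the two labels just before $u$. There are at most four near columns. Split (\ref{duhamel}) as
\begin{equation}
D-\mu=M_{\rm near}+M_{\rm far}.
\end{equation}
By (\ref{gam}), the predictable quadratic variation of $M_{\rm near}$ is at most $2\int\gamma^2\,\D u\le C\ln\tau$. With the far part we form the exponential martingale, whose final value is
\begin{equation}
Z=\exp\big(\II kM_{\rm far}-\Psi\big),\qquad
\Psi=\frac12\int_0^t\D u\sum_{j\ {\rm far}}\big(e^{\II kg_j\Delta N_j}-1-\II kg_j\Delta N_j\big).
\end{equation}
It is bounded, has finite variation, and jumps only when a far clock rings.

The paths of the two labels, together with the record of their collisions, form an autonomous process which changes only when a near clock rings. This process determines ${\cal E}_{ll'}$. So the conditional probability of ${\cal E}_{ll'}$, given the whole history up to time $u$, is a bounded martingale which jumps only at near rings. The two martingales have no common jumps, and their product is again a martingale. Hence, exactly,
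\begin{equation}\label{orth}
\big\langle\one_{{\cal E}_{ll'}}Z\big\rangle=\PP({\cal E}_{ll'}).
\end{equation}
We rewrite this as
\begin{equation}\label{Theta}
\big\langle\one_{{\cal E}_{ll'}}\,e^{\II kD}\,e^{\Theta}\big\rangle=\PP({\cal E}_{ll'})\,e^{\II k\mu-k^2V/2},\qquad
\Theta=-\II kM_{\rm near}-\Psi-\tfrac12k^2V .
\end{equation}

In every history, $|\Psi|\le\frac12k^2Q\le C\tau^{2\delta}$, so that $|e^\Theta|\le\exp(C\tau^{2\delta})$. A Taylor expansion, together with $\sum_j|g_j|^3\le2\gamma^2$ and the bound on the near columns, gives $\Psi=-\frac12k^2Q+\OO(k^2\ln\tau)$. On the event
\begin{equation}
|Q-V|\le\tau^{1/4+2\delta},\qquad |M_{\rm near}|\le\tau^{3\delta},
\end{equation}
we therefore have $\Theta=\OO(\tau^{-1/4+4\delta})$.

By (\ref{conc}) and (iii), this event fails with probability at most $C\exp(-c\tau^{3\delta})$. Since $\tau\ge t^\eps$, this remains negligible after multiplication by $t^2\exp(C\tau^{2\delta})$. Summing (\ref{Theta}) over the pairs gives, up to a negligible term,
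\begin{equation}
\varphi(k)=\PP({\cal E})\Big[e^{\II k\mu-k^2V/2}+\OO(\tau^{-1/4+4\delta})\Big].
\end{equation}

{\bf 4.} We insert this into (\ref{fourier}). By (\ref{Vorder}), extending the gaussian integral to the whole line changes it negligibly. The error term contributes at most $C\,\PP({\cal E})\,k_0\,\tau^{-1/4+4\delta}$. Since $\PP({\cal E})=b_x(s)p_\tau(0)\le C\tau^{-1/2}$, this is $\OO(\tau^{-1+5\delta})$, which proves (\ref{llt}).

\end{document}
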